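\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\FF{{\mathbb F}}
\newcommand\Gm{\Gamma}
\newcommand\gm{\gamma}
\newcommand\Ocal{{\mathcal O}}
\newcommand\Tcal{{\mathcal T}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Nm{\operatorname{N}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\len{\operatorname{length}}

\begin{document}

\title[Hypergraphs of large girth and chromatic number]{New bounds for hypergraphs of large girth and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n(r,k,g)$ be the least number of vertices of an $r$-uniform hypergraph
of girth at least $g$ that cannot be coloured with $k$ colours. Random
constructions, which go back to Erd\H os and Hajnal, give about
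$\Delta^{g-2}$ vertices, where $\Delta=rk^{r-1}\log(ek)$. We prove that for
every $r\geq3$ and all large $g$ this exponent is not the true one. It can
be replaced by $\frac89(g-1)$ if $r\geq4$, and by
$\frac{15}8\lceil g/2\rceil$ if $r=3$. This also lowers the exponent in the
bound of Erd\H os and Lov\'asz for the number of edges. The hypergraphs are
built on congruence quotients of biregular trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a finite $r$-uniform hypergraph. A \emph{cycle} of length
$j\geq2$ in $H$ consists of distinct vertices $x_1,\ldots,x_j$ and distinct
edges $E_1,\ldots,E_j$ with $x_i,x_{i+1}\in E_i$, the indices being read
modulo~$j$. The \emph{girth} of $H$ is the least length of a cycle. We call
$H$ \emph{$k$-colourable} if its vertices can be divided into $k$ classes,
none of which contains an edge.

Erd\H os \cite{Er}, for $r=2$, and Erd\H os and Hajnal \cite{EH}, for all
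$r$, proved that for all $k$ and $g$ there are $r$-uniform hypergraphs of
girth at least $g$ that are not $k$-colourable. We denote by $n(r,k,g)$ the
least number of vertices of such a hypergraph, and by $m(r,k,g)$ the least
number of edges. The natural unit in which to measure them is
\begin{equation}\label{Delta}
\Delta=\Delta(r,k):=r\,k^{r-1}\log(ek)\,,
\end{equation}
the order of magnitude of the degree at which a random hypergraph ceases to
be $k$-colourable. Deleting an edge from each short cycle of a random
hypergraph gives
\begin{equation}\label{random}
n(r,k,g)\ll_g r^{g}\,\Delta^{g-2}\,.
\end{equation}
The question studied here is whether the exponent in \eqref{random} is the
right one for large~$g$. The answer is negative for all $r\geq3$. Our first
result is

\begin{thm}\label{thm-4}
Let $r\geq4$, $k\geq2$ and $g\geq3$. There is an $r$-uniform hypergraph of
girth at least $g$ and maximal degree at most $10^5\Delta$, with
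\[ n\leq 3\,(10^5\Delta)^{\frac89(g-1)} \]
vertices, in which every set of at least $n/k$ vertices contains an edge.
In particular it is not $k$-colourable.
\end{thm}

The exponent is smaller than that in \eqref{random} for all $g\geq11$. The
theorem is uniform in the three parameters. For fixed $k$ and $g$ it gives
\begin{equation}\label{edges}
m(r,k,g)\leq k^{\left(\frac{8g+1}9+o(1)\right)r}\qquad(r\rightarrow\infty)\,.
\end{equation}

For triple systems the group used in the proof of Theorem~\ref{thm-4} gives
no improvement on \eqref{random}. With a second group we obtain

\begin{thm}\label{thm-3}
Let $r=3$, $k\geq2$ and $g\geq3$. There is a $3$-uniform hypergraph of girth
at least $g$ and maximal degree at most $10^5\Delta$, with
\[ n\leq 3\,(10^5\Delta)^{\frac{15}8\lceil g/2\rceil} \]
vertices, in which every set of at least $n/k$ vertices contains an edge.
\end{thm}

This exponent is smaller than $g-2$ for even $g\geq34$ and for odd
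$g\geq49$. Both theorems are cases of Theorem~\ref{thm-gen}.

The quantity $m(r,k,g)$ was considered by Erd\H os and Lov\'asz \cite{EL},
who proved
\[ m(r,k,g)\leq 4\cdot20^{g-1}\,r^{3g-5}\,k^{(g-1)(r+1)}\,. \]
Their bound has $g-1$ where \eqref{edges} has $\frac{8g+1}9$. Kostochka and
R\"odl \cite{KR} showed, by a random construction, that the maximal degree
can be kept at most $\lceil rk^{r-1}\log k\rceil$. The degrees in our
theorems are within an absolute constant factor of this. We know of no
earlier bound in which the coefficient of $g$ in the exponent of $\Delta$ is
less than~$1$. Ellis and Linial \cite{ElL} meet the same barrier for regular
hypergraphs, without any condition on colourings. Lower bounds for
$m(r,k,g)$, with roughly half the exponent of the random construction, are
due to Kostochka and Kumbhat \cite{KK}. We do not determine the true
exponent, and we obtain nothing new for graphs.

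The use of congruence subgroups of division algebras to obtain large girth
is due to Margulis \cite{Ma} and Lubotzky, Phillips and Sarnak \cite{LPS},
and, over function fields, to Morgenstern \cite{Mo}. Their $d$-regular
graphs have girth about $\frac43\log_{d-1}n$. The constant $\frac43$ has
recently been exceeded in \cite{P1} and \cite{P2}. In \cite{P2} the value
$\frac85$ is reached with a unitary group of a division algebra of degree
four. We use groups of the same kind, and claim no novelty for that
mechanism. Regular graphs do not suffice for our purpose: viewed as
incidence graphs, those of \cite{P2} would lead to the exponent $\frac54g$.
The gain comes from trees in which the two degrees have different orders of
magnitude. Quotients of the $(q^3+1,q+1)$-biregular tree by unitary groups
of division algebras of degree three have been studied, for their spectral
properties, in \cite{BC} and \cite{BFG}.

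The proof has two steps. We first construct a finite system of points and
lines without short cycles, with many lines through each point
(Theorem~\ref{thm-geom}). It rests on two estimates in \S\ref{sect-ape}: an
upper bound for the index of a congruence subgroup, and a lower bound for
the order of the pole of $\det(\gm-1)$. In \S\ref{sect-pf} we then cut each
line at random into disjoint edges. Placing random structures on the lines
of a geometry is a known device; see \cite{DR} and \cite{MV}. The facts on
lattices that are needed in the first step are proved in \S\ref{sect-lat}.

\section{Unitary groups and congruence subgroups}\label{sect-gr}

We fix a prime $q\geq7$ and $\nu\in\{3,4\}$. We put $F=\FF_{q^\nu}$, and
write $\sigma(a)=a^q$, $\Tr$ and $\Nm$ for the Frobenius automorphism, the
trace and the norm of $F/\FF_q$.

Let $R=F[\tau,\tau^{-1}]$ be the ring of skew Laurent polynomials, with
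$\tau a=a^q\tau$ for $a\in F$. It is an order in the cyclic algebra used by
Cartwright and Steger \cite{CS}. The element $s=\tau^\nu$ is central. If
$b_1,\ldots,b_\nu$ is a basis of $F/\FF_q$, then the $b_i\tau^j$ with
$0\leq j<\nu$ form a basis of $R$ over $A=\FF_q[s,s^{-1}]$. The ring $R$ has
no zero divisors, and its units are the $a\tau^j$ with $a\neq0$. Division
with remainder in $F[\tau]$ shows that all right ideals of $R$ are
principal. The rule
\[ (a\tau^j)^\ast=\tau^{-j}a \]
defines an anti-automorphism of $R$ of order two. On $A$ it is
$f\mapsto\bar f$, where $\bar f(s)=f(1/s)$.

We choose an irreducible polynomial $\pi\in\FF_q[s]$, and an element
$\varpi\in\FF_q(s)$ with a simple zero at $\pi$.
\begin{itemize}
\item If $\nu=3$ we take $\theta\in\FF_{q^2}$ of order $q+1$, and put
$\eta=\theta^3$. Since $q+1>6$ we have $\eta^q=\eta^{-1}\neq\eta$. We put
$\pi=(s-\eta)(s-\eta^{-1})$ and $\varpi=\pi/s$. Then $\bar\varpi=\varpi$.
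\item If $\nu=4$ we put $\theta=\eta=1$, $\pi=s-1$ and
$\varpi=(s-1)/(s+1)$. Then $\bar\varpi=-\varpi$.
\end{itemize}
In both cases $\bar\pi/\pi$ is a unit of $A$. So $\ast$ extends to
$R'=R[1/\pi]$, and preserves $A'=A[1/\pi]$.

Let $K$ be the completion of $\FF_q(s)$ at $\pi$, with normalized valuation
$v$, valuation ring $\Ocal$ and residue field $\kappa=\FF_q(\eta)$, where
$s$ reduces to~$\eta$. The conjugation extends to~$K$. If $\nu=3$ it induces
the non-trivial automorphism of $\kappa=\FF_{q^2}$, and if $\nu=4$ it
induces the identity on $\kappa=\FF_q$. By Hensel's lemma there is
$u\in\Ocal$ with $u^\nu=s$ that reduces to~$\theta$. Then $u\bar u$ is a
$\nu$-th root of unity that reduces to $1$, and hence $u\bar u=1$.

On $V=F\otimes_{\FF_q}K$ we define a hermitian form and a $K$-linear action
of $R'$ by
\begin{equation}
h(x\otimes\alpha,y\otimes\beta)=\Tr(xy)\,\bar\alpha\beta\,,\quad
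a(x\otimes\alpha)=ax\otimes\alpha\,,\quad
\tau(x\otimes\alpha)=x^q\otimes u\alpha\,.
\end{equation}
The elements of $F$ are self-adjoint and $\tau$ is unitary. So $x^\ast$ is
the adjoint of $x$ for all $x\in R'$, and $\det x^\ast=\overline{\det x}$.
We put $L_0=F\otimes\Ocal$.

Expanding $1/\pi$ in $\FF_q[[s]]$, we write each non-zero $x\in R'$ as a
skew Laurent series $\sum_{j\geq j_0}a_j\tau^j$ with $a_{j_0}\neq0$, and we
put $\ord x=j_0$ and $\ord0=\infty$. In the basis $b_i\otimes1$ the matrix
of $x$ has its entries in the rational function field $\FF_q(u)$. Its
expansion at $u=0$ is
\begin{equation}\label{exp}
\sum_{j\geq j_0}(a_j\sigma^j)\,u^j\,,\qquad a_j\sigma^j\in\End_{\FF_q}(F)\,.
\end{equation}

\begin{lem}\label{lem-R}
\emph{a)} The ring $R'$ embeds as a dense subring of $\End_K(V)$, and
$R'\cap\End_\Ocal(L_0)=R$.

\emph{b)} If $0\neq x\in R'$, then $\det x$ is a non-zero element of $A'$,
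and its order at $s=0$ is $\ord x$.
\end{lem}

\begin{proof}
By the linear independence of automorphisms, the $b_i\sigma^j$ with
$0\leq j<\nu$ form a basis of $\End_{\FF_q}(F)$. Since $u$ is a unit, the
$A$-basis $b_i\tau^j$ of $R$ is also an $\Ocal$-basis of $\End_\Ocal(L_0)$.
Part a) follows, as $A'$ is dense in $K$ and $A'\cap\Ocal=A$.

It also follows that $R\otimes_A\FF_q(s)$ is a central simple algebra over
$\FF_q(s)$ that is split by $K$, and that $\det$ is its reduced norm. For
$x\in R$ we thus have $\det x\in\FF_q(s)\cap\FF_q[u,u^{-1}]=A$. Hence
$\det x\in A'$ for $x\in R'$. The first coefficient in \eqref{exp} is
invertible. So the expansion of $\det x$ starts with a non-zero multiple of
$u^{\nu j_0}=s^{j_0}$.
\end{proof}

The groups with which we work are
\begin{equation}
\begin{aligned}
\Gm&=\{\gm\in R'\;:\;\gm^\ast\gm=1,\ \det\gm=\pm1\}\,,\\
\Gm_m&=\{\gm\in\Gm\;:\;\ord(\gm-1)\geq m\}\qquad(m\geq1)\,.
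\end{aligned}
\end{equation}
By Lemma~\ref{lem-R}~b) all $\gm\in\Gm$ satisfy $\ord\gm=0$. So $\Gm_m$ is
the kernel of the reduction map $\Gm\rightarrow(F[[\tau]]/\tau^m)^\times$.

\section{Estimates for the congruence subgroups}\label{sect-ape}

We need to know how small $\Gm_m$ is, and how large its non-trivial elements
are. In both estimates the dependence on $q$ is explicit.

\begin{lem}\label{lem-index}
For $m\geq1$ all elements of $\Gm_m$ have determinant $1$, and
\[ [\Gm:\Gm_m]\leq3\,q^{\nu m-\lceil m/\nu\rceil}\leq3\,q^{(\nu^2-1)m/\nu}\,.\]
\end{lem}

\begin{proof}
Let $\gm=\sum_{j\geq0}a_j\tau^j\in\Gm$. The constant term in the determinant
of \eqref{exp} gives $\Nm(a_0)=\det\gm=\pm1$. This proves the first
assertion, and also
\[ [\Gm:\Gm_1]\leq2\,\frac{q^\nu-1}{q-1}\leq3q^{\nu-1}\,. \]
For $j\geq1$ the map $\gm\mapsto a_j$ embeds $\Gm_j/\Gm_{j+1}$ in the
additive group of~$F$. If $\nu$ divides $j$, then $\sigma^j=1$, and for
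$\gm\in\Gm_j$ we have
\[ 1=\det\gm=1+\Tr(a_j)\,u^j+\text{higher terms}\,. \]
So $\Tr(a_j)=0$. Hence $[\Gm_j:\Gm_{j+1}]$ is at most $q^{\nu-1}$ if
$\nu\mid j$, and at most $q^\nu$ otherwise. There are $\lceil m/\nu\rceil$
multiples of $\nu$ among $0,\ldots,m-1$.
\end{proof}

\begin{lem}\label{lem-pole}
Let $m\geq1$ and $1\neq\gm\in\Gm_m$. Then $\det(\gm-1)\neq0$, and
\[ -v\bigl(\det(\gm-1)\bigr)\geq
\begin{cases} m+1&\text{ if }\nu=3\,,\\ 2m&\text{ if }\nu=4\,.\end{cases}\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem-R}~b) the function $f=\det(\gm-1)\in A'$ is non-zero, and
vanishes at $s=0$ to order at least~$m$. Since $\gm^\ast=\gm^{-1}$ and
$\det\gm=1$,
\[ f(1/s)=\det(\gm^{-1}-1)=\det(1-\gm)=(-1)^\nu f(s)\,. \]
So $f$ vanishes to order at least $m$ at $s=\infty$ as well. Its only pole
on the projective line is at $\pi$, and it has $-v(f)\deg\pi$ zeros, counted
with multiplicity. For $\nu=4$ this gives $-v(f)\geq2m$. For $\nu=3$ the
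function $f$ is regular at $s=\pm1$, and the functional equation shows that
it vanishes at both points. Thus $-2v(f)\geq2m+2$.
\end{proof}

\section{Biregular trees and their quotients}\label{sect-tree}

The group $\Gm$ acts on a bipartite graph $\Tcal$ without cycles. We state
the properties of this action here, and postpone their proofs
to~\S\ref{sect-lat}.

\subsection{Points and lines}
For an $\Ocal$-lattice $M$ of full rank in $V$ we put
$M^\#=\{x\in V:h(x,M)\subset\Ocal\}$. A \emph{point} is a lattice $L$ with
$L^\#=L$. Since the trace form is non-degenerate, $L_0$ is a point. A
\emph{line} is a lattice $M$ with
\[ \varpi M^\#\subset M\subset M^\#\,,\qquad\len(M^\#/M)=2\,. \]
The vertices of $\Tcal$ are the points and the lines, and $L$ is joined to
$M$ if $M\subset L$. In that case $M\subset L\subset M^\#$, and by duality
both quotients have length~$1$. This is the usual lattice model of the
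Bruhat--Tits tree of the unitary group of $V$; compare \cite{Ti}. We shall
not need that $\Tcal$ is connected. We put
\begin{equation}\label{ddef}
d=q^3+1\ \text{ if }\nu=3\,,\qquad d=q^2+1\ \text{ if }\nu=4\,.
\end{equation}

\begin{prop}\label{prop-trans}
The group $\Gm$ acts transitively on the points.
\end{prop}

\begin{prop}\label{prop-tree}
\emph{a)} In $\Tcal$ each point has $d$ neighbours, and each line has $q+1$
neighbours.

\emph{b)} A walk in $\Tcal$ of positive length, without backtracking, from a
point to a point has distinct end points.
\end{prop}

\subsection{Finite quotients}
The order of the pole in Lemma~\ref{lem-pole} bounds from below the distance
over which $\gm$ moves any point. This leads to

\begin{thm}\label{thm-geom}
Let $g\geq3$. There is a finite simple bipartite graph of girth at least
$2g$, with $n\geq1$ vertices of degree $d$ in one class and with vertices of
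degree $q+1$ in the other class, such that
\begin{equation}\label{nbound}
n\leq\begin{cases}
3\,q^{\frac83(g-1)}&\text{ if }\nu=3\,,\\
3\,q^{\frac{15}4\lceil g/2\rceil}&\text{ if }\nu=4\,.
\end{cases}
\end{equation}
\end{thm}

\begin{proof}
We take $m=g-1$ if $\nu=3$, and $m=\lceil g/2\rceil$ if $\nu=4$. Let
$1\neq\gm\in\Gm_m$, let $L$ be a point, and suppose that there is a walk of
length $2j$ from $L$ to $\gm L$. Let $P$ be the sum of the $j+1$ points on
this walk. Two successive points have colength $1$ in a common lattice
$M^\#$. Hence $\len(P/L)\leq j$. The lattice $(\gm-1)L$ is contained in $P$,
and therefore
\[ v\bigl(\det(\gm-1)\bigr)=\len\bigl(P/(\gm-1)L\bigr)-\len(P/L)\geq-j\,.\]
By Lemma~\ref{lem-pole} we have $j\geq g$.

In particular $\gm$ fixes no point and no line, since otherwise we could
take $j\leq1$. So $\Tcal\rightarrow\Gm_m\backslash\Tcal$ is a covering of
bipartite multigraphs, and it preserves degrees. A cycle of length $2j$ in
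the quotient, where $j=1$ stands for a double edge, lifts to a walk without
backtracking from a point $L$ to a point $\gm L$ with $\gm\in\Gm_m$.
Proposition~\ref{prop-tree}~b) gives $\gm\neq1$, and hence $j\geq g$. By
Proposition~\ref{prop-trans} the quotient has at most $[\Gm:\Gm_m]$ points.
Now \eqref{nbound} follows from Lemma~\ref{lem-index}.
\end{proof}

\section{Proof of the colouring theorems}\label{sect-pf}

We treat Theorems \ref{thm-4} and \ref{thm-3} together, and separate the two
cases only when we choose~$q$.

\subsection{The parameters}
Let $r\geq3$, $k\geq2$ and $g\geq3$. We suppose that
\begin{equation}\label{cond}
b:=q+1\geq2kr^2\,,\qquad d>8\Delta\,.
\end{equation}
We view the graph in Theorem~\ref{thm-geom} as a set $X$ of $n$ points with
a family of $nd/b$ subsets, the lines. Each line has $b$ points, each point
lies on $d$ lines, and two lines have at most one point in common.
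Table~\ref{tab} lists the data in the two cases.

\begin{table}[ht]
\[ \renewcommand\arraystretch{1.3}
\begin{array}{|l|c|c|}\hline
&\nu=3&\nu=4\\ \hline
\text{used for}&r\geq4&r=3\\
\text{points on a line}&q+1&q+1\\
\text{lines through a point}&q^3+1&q^2+1\\
\text{level }m&g-1&\lceil g/2\rceil\\
\text{bound for }n&3q^{8m/3}&3q^{15m/4}\\ \hline
\end{array}\]
\caption{The two geometries.}\label{tab}
\end{table}

\subsection{The random edges}
We put $t=\lfloor b/r\rfloor\geq b/(2r)$, and fix disjoint subsets
$B_1,\ldots,B_t$ of $\{1,\ldots,b\}$ of size~$r$. For each line $\ell$ we
choose a bijection $\varphi_\ell:\{1,\ldots,b\}\rightarrow\ell$, uniformly
at random and independently of the other lines. Let $H$ be the $r$-uniform
hypergraph on $X$ with the edges $\varphi_\ell(B_i)$. Its maximal degree is
at most~$d$.

\begin{lem}\label{lem-girth}
For each choice of the $\varphi_\ell$, the girth of $H$ is at least $g$.
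\end{lem}

\begin{proof}
Consider a cycle of length $j$ in $H$. Successive edges are distinct and
meet, so they come from different lines. Replacing each edge by its line, we
get a closed walk of length $2j$ without backtracking in the graph of
Theorem~\ref{thm-geom}. Such a walk contains a cycle. Hence $j\geq g$.
\end{proof}

\subsection{Sets without edges}

\begin{lem}\label{lem-prob}
Let $S\subset X$ with $\#S\geq n/k$. The probability that $S$ contains no
edge of $H$ is at most $\exp\bigl(-nd/(4rk^r)\bigr)$.
\end{lem}

\begin{proof}
We fix a line $\ell$, and put $a=a_\ell=\#(S\cap\ell)$. Then
$Y=\varphi_\ell^{-1}(S)$ is a uniformly distributed subset of
$\{1,\ldots,b\}$ of size $a$. It contains a given $B_i$ with probability
\[ p_\ell=\binom ar\Big/\binom br\geq\Bigl(\frac ab-\frac rb\Bigr)_+^r\,, \]
where $y_+=\max(y,0)$. Let $C_i$ be the event that $Y$ contains none of
$B_1,\ldots,B_i$. We claim that
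\begin{equation}\label{neg}
\Pr(C_{i+1})\leq(1-p_\ell)\Pr(C_i)\qquad(0\leq i<t)\,.
\end{equation}
We may assume $a\geq r$. The event $C_i$ depends only on
$Y'=Y\smallsetminus B_{i+1}$, and it is preserved when elements are removed
from~$Y'$. Given its size, $Y'$ is uniformly distributed among the subsets
of that size of the complement of $B_{i+1}$. So $\Pr(C_i\mid\#Y'=y)$ is
non-increasing in~$y$. The condition $B_{i+1}\subset Y$ means that $\#Y'$
has its least possible value $a-r$. Hence
$\Pr(C_i\mid B_{i+1}\subset Y)\geq\Pr(C_i)$, and this gives~\eqref{neg}.

By \eqref{neg} and the independence of the lines, the probability in the
lemma is at most $\exp\bigl(-t\sum_\ell p_\ell\bigr)$. Since
$\sum_\ell a_\ell=d\,\#S$, the mean of $a_\ell/b$ over the $nd/b$ lines is
$\#S/n\geq1/k$. The function $y\mapsto(y-r/b)_+^r$ is convex and
non-decreasing. With Bernoulli's inequality and \eqref{cond} we find
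\[ \sum_\ell p_\ell\geq\frac{nd}b\,k^{-r}\Bigl(1-\frac{kr}b\Bigr)^r
\geq\frac{nd}b\,k^{-r}\Bigl(1-\frac{kr^2}b\Bigr)\geq\frac{nd}{2bk^r}\,. \]
The lemma follows from $t\geq b/(2r)$.
\end{proof}

Let $a=\lceil n/k\rceil$. Since $n\geq b\geq k$, we have $a\leq2n/k$. The
number of subsets of $X$ of size $a$ is at most
\[ (en/a)^a\leq\exp\bigl(2n\log(ek)/k\bigr)\,. \]
On the other hand, $d>8\Delta$ means that $nd/(4rk^r)>2n\log(ek)/k$. By
Lemma~\ref{lem-prob}, with positive probability all these subsets contain an
edge. Together with Lemma~\ref{lem-girth} this proves

\begin{thm}\label{thm-gen}
Let $r\geq3$, $k\geq2$, $g\geq3$ and $\nu\in\{3,4\}$. Let $q$ be a prime for
which \eqref{cond} holds, with $d$ as in \eqref{ddef}. Then there is an
$r$-uniform hypergraph of girth at least $g$ and maximal degree at most $d$,
whose number of vertices $n\geq1$ satisfies \eqref{nbound}, and in which
every set of at least $n/k$ vertices contains an edge.
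\end{thm}

\subsection{Choice of the prime, case $r\geq4$}
We take $\nu=3$ and $x=(10^4\Delta)^{1/3}$. On the integers $r\geq4$ the
function $r^5\,2^{4-r}$ is maximal at $r=7$, where it is less than $2101$.
As $\log(ek)>1.69$, we have
\[ \frac{(2kr^2)^3}\Delta=\frac{8r^5}{k^{r-4}\log(ek)}
<\frac{8\cdot2101}{1.69}<10^4\,. \]
So $x\geq2kr^2$. By Bertrand's postulate there is a prime $q$ with
$x\leq q\leq2x$. It satisfies \eqref{cond}, and
$d=q^3+1\leq10^5\Delta$. Theorem~\ref{thm-gen} gives
$n\leq3(q^3)^{\frac89(g-1)}$, which is Theorem~\ref{thm-4}. The number of
edges is at most $nd/r$, and this gives~\eqref{edges}.

\subsection{Choice of the prime, case $r=3$}
Here the first condition in \eqref{cond} forces $q\gg k$, and $q^3$ would be
much larger than~$\Delta$. We take $\nu=4$ and $x=(10^4\Delta)^{1/2}$. Then
$x\geq100k\geq2kr^2$. A prime $q$ with $x\leq q\leq2x$ satisfies
\eqref{cond}, and $d=q^2+1\leq10^5\Delta$. Theorem~\ref{thm-gen} gives
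$n\leq3(q^2)^{\frac{15}8\lceil g/2\rceil}$, which is Theorem~\ref{thm-3}.

\section{Self-dual lattices}\label{sect-lat}

It remains to prove Propositions \ref{prop-trans} and~\ref{prop-tree}.

\subsection{Transitivity}
Let $L$ be a point. We consider the right $R$-module
\[ I=\{x\in R'\;:\;xL_0\subset L\}\,. \]
By Lemma~\ref{lem-R}~a) it is dense in $\Hom_\Ocal(L_0,L)$, and for large
$N$ we have $\pi^NR\subset I\subset\pi^{-N}R$. The right ideal $\pi^NI$ is
principal. So $I=\gm R$ for some $\gm\in R'$. Since $\pi^N\in\gm R$, the
element $\gm$ is a unit of~$R'$. We have $\gm L_0\subset L$, and the closed
set $\Hom_\Ocal(L_0,\gm L_0)$ contains $I$. Hence $\gm L_0=L$.

The dual of $\gm L_0$ is $(\gm^\ast)^{-1}L_0$. So $L^\#=L$ gives
$\gm^\ast\gm L_0=L_0$. By Lemma~\ref{lem-R}~a), $\gm^\ast\gm$ is a unit of
$R$. Being self-adjoint, it is an element $a$ of~$F^\times$.

The determinant of $\gm$ is a unit of $A'$, say $cs^i\pi^l$ with
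$c\in\FF_q^\times$. From $\overline{\det\gm}\,\det\gm=\Nm(a)$ we get $l=0$
and $\Nm(a)=c^2$. Thus $a^{(q^\nu-1)/2}=\Nm(a)^{(q-1)/2}=1$, and
$a=a_1^2$ with $a_1\in F^\times$. Now $\gm_1=\gm a_1^{-1}\tau^{-i}$
satisfies $\gm_1^\ast\gm_1=1$ and $\gm_1L_0=L$. As $\det\tau=\pm s$, the
determinant of $\gm_1$ lies in $\FF_q^\times$, and its square is~$1$. So
$\gm_1\in\Gm$. This proves Proposition~\ref{prop-trans}.

\subsection{The degrees}\label{sect-deg}
For a point $L$, the form $h$ induces a non-degenerate form on the
$\nu$-dimensional $\kappa$-vector space $\tilde L=L/\varpi L$. By
Proposition~\ref{prop-trans} it is isometric to $\tilde L_0$.

If $\nu=3$, it is a hermitian form over $\FF_{q^2}$, and it has $q^3+1$
isotropic subspaces of dimension one. If $\nu=4$, it is the trace form of
$F/\FF_q$. Its determinant is $\delta^2$, where
$\delta=\det(\sigma^jb_i)_{i,j}$. A cyclic permutation of four columns is
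odd, so $\delta^q=-\delta$, and $\delta^2$ is not a square in~$\FF_q$. Hence
the form is of elliptic type, and it has $q^2+1$ isotropic subspaces of
dimension one. In neither case does $\tilde L$ contain a totally isotropic
plane.

A line $M\subset L$ satisfies $\varpi L\subset\varpi M^\#\subset M$. For any
lattice $M$ between $\varpi L$ and $L$, the subspace
\[ \lambda(L,M)=\varpi M^\#/\varpi L \]
of $\tilde L$ is the orthogonal complement of $M/\varpi L$. Such a lattice
$M$ is a line if and only if $\lambda(L,M)$ has dimension one and is
contained in $M/\varpi L$. So $M\mapsto\lambda(L,M)$ is a bijection from the
neighbours of $L$ to the isotropic subspaces of dimension one, and $L$ has
$d$ neighbours.

Next, let $M$ be a line. On the plane $M^\#/M$ over $\kappa$ the form
$\varpi h$ induces a non-degenerate form. It is hermitian if $\nu=3$, since
$\bar\varpi=\varpi$. It is alternating if $\nu=4$, since
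$\bar\varpi=-\varpi$ and $q$ is odd. Duality of the lattices between $M$ and
$M^\#$ corresponds to taking orthogonal complements in this plane. So the
neighbours of $M$ correspond to its isotropic subspaces of dimension one. In
both cases there are $q+1$ of them. This proves
Proposition~\ref{prop-tree}~a).

\subsection{Absence of cycles}
Let $L,M,L',M',L''$ be successive vertices of a walk without backtracking,
where $L$, $L'$ and $L''$ are points. We claim that
\begin{equation}\label{step}
x\in L''\smallsetminus L'\quad\Longrightarrow\quad
\varpi x\in L'\smallsetminus L\,.
\end{equation}
We have $x\in(M')^\#$. So $\varpi x\in L'$, and the class of $\varpi x$
modulo $\varpi L'$ is non-zero and spans $\lambda(L',M')$. The isotropic
subspaces $\lambda(L',M)$ and $\lambda(L',M')$ are distinct. They are not
orthogonal, since there is no totally isotropic plane (\S\ref{sect-deg}).
Hence $\varpi x\notin M$. As $L\neq L'$, we have $M=L\cap L'$, and
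\eqref{step} follows.

Now let $L^{(0)},\ldots,L^{(j)}$, with $j\geq1$, be the points on a walk
without backtracking. Of two distinct self-dual lattices neither contains
the other. So there is $x\in L^{(j)}\smallsetminus L^{(j-1)}$. Applying
\eqref{step} $j-1$ times, we find $\varpi^{j-1}x\notin L^{(0)}$. Since
$\varpi^{j-1}x\in L^{(j)}$, we have $L^{(j)}\neq L^{(0)}$. This proves
Proposition~\ref{prop-tree}~b).

\begin{thebibliography}{99}

\bibitem{BC} C.\,Ballantine, D.\,Ciubotaru, \emph{Ramanujan bigraphs
associated with $SU(3)$ over a $p$-adic field}, Proc. Amer. Math. Soc. 139
(2011), 1939--1953.

\bibitem{BFG} C.\,Ballantine, B.\,Feigon, R.\,Ganapathy, J.\,Kool,
K.\,Maurischat, A.\,Wooding, \emph{Explicit construction of Ramanujan
bigraphs}, arXiv:1502.02739.

\bibitem{CS} D.I.\,Cartwright, T.\,Steger, \emph{A family of
$\tilde A_n$-groups}, Israel J. Math. 103 (1998), 125--140.

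\bibitem{DR} A.\,Dudek, V.\,R\"odl, \emph{On $K_s$-free subgraphs in
$K_{s+k}$-free graphs and vertex Folkman numbers}, Combinatorica 31 (2011),
39--53.

\bibitem{ElL} D.\,Ellis, N.\,Linial, \emph{On regular hypergraphs of high
girth}, Electron. J. Combin. 21 (2014), P1.54.

\bibitem{Er} P.\,Erd\H os, \emph{Graph theory and probability}, Canad. J.
Math. 11 (1959), 34--38.

\bibitem{EH} P.\,Erd\H os, A.\,Hajnal, \emph{On chromatic number of graphs
and set-systems}, Acta Math. Acad. Sci. Hungar. 17 (1966), 61--99.

\bibitem{EL} P.\,Erd\H os, L.\,Lov\'asz, \emph{Problems and results on
$3$-chromatic hypergraphs and some related questions}, in: Infinite and
finite sets, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 609--627.

\bibitem{KK} A.V.\,Kostochka, M.\,Kumbhat, \emph{Coloring uniform
hypergraphs with few edges}, Random Structures Algorithms 35 (2009),
348--368.

\bibitem{KR} A.V.\,Kostochka, V.\,R\"odl, \emph{Constructions of sparse
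uniform hypergraphs with high chromatic number}, Random Structures
Algorithms 36 (2010), 46--56.

\bibitem{LPS} A.\,Lubotzky, R.\,Phillips, P.\,Sarnak, \emph{Ramanujan
graphs}, Combinatorica 8 (1988), 261--277.

\bibitem{Ma} G.A.\,Margulis, \emph{Explicit group-theoretic constructions of
combinatorial schemes and their applications in the construction of
expanders and concentrators}, Problemy Peredachi Informatsii 24 (1988),
51--60.

\bibitem{MV} S.\,Mattheus, J.\,Verstra\"ete, \emph{The asymptotics of
$r(4,t)$}, Ann. of Math. 199 (2024), 919--941.

\bibitem{Mo} M.\,Morgenstern, \emph{Existence and explicit constructions of
$q+1$ regular Ramanujan graphs for every prime power $q$}, J. Combin. Theory
Ser. B 62 (1994), 44--62.

\bibitem{Ti} J.\,Tits, \emph{Reductive groups over local fields}, Proc.
Sympos. Pure Math. 33, part 1 (1979), 29--69.

\bibitem{P1} \emph{Girth above the $4/3$ benchmark for regular graphs of
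every fixed degree $d\geq3$}, preprint, arXiv:2612.47368.

\bibitem{P2} \emph{Ramanujan graphs of degree $q^3+1$ with girth constant
$8/5$}, preprint, arXiv:2612.47889.

\end{thebibliography}

\end{document}
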